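# The O(N) Brézin–Gross–Witten integral with an arbitrary source, and a Clausen formula for zonal series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom, Chapuy and Dołęga evaluated the orthogonal Brézin–Gross–Witten integral as a Pfaffian when $N$ is even and every singular value of the source has even multiplicity. We remove both hypotheses. For every $N$ and every source, the square of the integral is an explicit $N\times N$ determinant. For distinct nonzero singular values, its entries are one-dimensional integrals of Bessel functions. We also treat $SO(N)$ and all real Stiefel manifolds.

The formula comes from an exact identity between the generating functions of non-oriented and oriented monotone Hurwitz numbers. That identity is a limit of a three-parameter extension of the Cayley–Orr identities to symmetric functions. We also obtain a determinant formula for the square of the Gauss function ${}_2F_1$ of a real symmetric matrix.

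## 1. Introduction

### 1.1. Previous results

For $G=O(N)$ or $SO(N)$ and a real $N\times N$ matrix $X$, put
$$\mathcal Z_G(X)=\int_G e^{\operatorname{tr}(XO)}\,dO,$$
where $dO$ is the Haar probability measure. This is the orthogonal Brézin–Gross–Witten (BGW) integral. It is also the normalizing constant of the matrix Fisher distribution.

The unitary analogue has a determinant formula for every source [BRT]. In the orthogonal case the following was known.

* For every $X$, the integral is an infinite series of zonal polynomials [Mu, Thm 7.4.1].
* For scalar $X$ there are Toeplitz-plus-Hankel determinant formulas [BR]. For $SO(3)$ there is a one-dimensional integral formula [Wo].
* **The best closed formula in unbounded dimension is [BCD, Thm 6.2].** If $N=2n$ and $XX^t$ has eigenvalues $x_1,x_1,\dots,x_n,x_n$, then $\mathcal Z_{O(N)}(X)$ is a Pfaffian of Bessel integrals divided by a Vandermonde determinant. Related Pfaffians in physics [NN] require the same pairwise degeneracy.
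* For general sources there are differential systems [Sei] and high-dimensional expansions [BaRi]. Zuber [Zu] showed that the large-$N$ orthogonal free energy is half the unitary one.

The situation is similar for ${}_2F_1(a,b;c;\cdot)$ of matrix argument. For Hermitian matrices it is a determinant [GR]. For real symmetric matrices, Pfaffians are known in special cases, such as scalar argument [GuRi], or $2a$ a positive integer, where the size grows with $a$.

To my knowledge, no determinant or Pfaffian formula was known for either real function with a generic spectrum, generic parameters and general $N$.

### 1.2. Notation

Let $J^{(\alpha)}_\lambda$ be the Jack symmetric functions, with squared norms $j^{(\alpha)}_\lambda$ [Ma]. The zonal polynomials are $Z_\lambda=J^{(2)}_\lambda$. Put
$$[a]^{(\alpha)}_\lambda=\prod_{(i,j)\in\lambda}\Big(a+j-1-\frac{i-1}{\alpha}\Big),\qquad
{}_pF_q^{(\alpha)}(\mathbf a;\mathbf c;x)=\sum_\lambda\frac{\prod_i[a_i]^{(\alpha)}_\lambda}{\prod_i[c_i]^{(\alpha)}_\lambda}\,\frac{\alpha^{|\lambda|}J^{(\alpha)}_\lambda(x)}{j^{(\alpha)}_\lambda}.$$
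We abbreviate $[a]_\lambda=[a]^{(2)}_\lambda$, $F^{\mathbb R}={}_2F_1^{(2)}$ and $F^{\mathbb C}={}_2F_1^{(1)}$. We also set
$$T_M(x)={}_0F_1^{(2)}(M/2;x/4),\qquad U_M(x)={}_0F_1^{(1)}(M;x).$$
These are the generating functions $\tau^Z_{b=1}(1;\mathbf p,1/M)$ and $\tau^Z_{b=0}(1;\mathbf p,1/M)$ of non-oriented and oriented monotone Hurwitz numbers in [BCD].

A symmetric function of a matrix means that function of its eigenvalues. For integers $M\ge N$ and a real $N\times M$ matrix $X$, [Mu, Thm 7.4.1] gives
$$T_M(XX^t)=\int_{\{O\in\mathbb R^{M\times N}:\ O^tO=I_N\}}e^{\operatorname{tr}(XO)}\,dO. \tag{1}$$
In particular $\mathcal Z_{O(N)}(X)=T_N(XX^t)$.

Finally, write
$$\Delta(z)=\prod_{i<j}(z_j-z_i),\qquad D(x)=\prod_i(1-x_i),\qquad P(z)=\prod_{i=1}^N(z-x_i)=\sum_{j=0}^N(-1)^je_jz^{N-j}.$$
The symbol $(a)_l$ is the rising factorial. The modified Bessel function is $I_\nu$, so that $I_{-1}=I_1$.

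### 1.3. New results

Let $N\ge1$, and let $\mathbf r_0,\dots,\mathbf r_{N-1}$ be the standard basis of $\mathbb C^N$. Given $0=s_0<s_1<\dots<s_N$, put $x_i=s_i^2$ and $q=s_1\cdots s_N$. Define the column vectors
$$\Omega^{(\delta)}_k=\left(\int_{s_{i-1}}^{s_i}\frac{w^k\,I_{k+\delta-1}(2w)}{\sqrt{|P(w^2)|}}\,dw\right)_{1\le i\le N},\qquad \Omega_k=\Omega_k^{(0)},$$
and the constant $C_N=2^{N-1}\pi^{-N/2}\,\Gamma(N/2)\prod_{k=0}^{N-2}k!$.

**Theorem 1 (arbitrary source).**

**(a)** *If the real $N\times N$ matrix $X$ has singular values $0<s_1<\dots<s_N$, then*
$$\mathcal Z_{O(N)}(X)^2=C_N\det\big[\mathbf r_0+q\,\Omega_0,\ \Omega_1,\dots,\Omega_{N-1}\big],\tag{2}$$
$$\mathcal Z_{SO(N)}(X)^2=C_N\det\big[\mathbf r_0+2q\,\Omega_0+2(-1)^{N-1}\operatorname{sgn}(\det X)\,\Omega_N,\ \Omega_1,\dots,\Omega_{N-1}\big].\tag{3}$$

**(b)** *For real $M>N$, $\delta=M-N$, and $x_i=s_i^2$ as above,*
$$T_M(x)^2=\frac{2^N\,\Gamma(M/2)\prod_{k=0}^{N-1}\Gamma(\delta+k)}{\pi^{N/2}\,\Gamma(\delta/2)\,q^{\delta-1}}\ \det\big[\Omega^{(\delta)}_0,\dots,\Omega^{(\delta)}_{N-1}\big].\tag{4}$$

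**(c)** *Let $M\ge N$ be real, let $\delta=M-N$, and let $x\in\mathbb C^N$ be arbitrary. Put $\kappa_{m,j}=M+2m-j$, except that $\kappa_{0,N}=1$. Define $\mathbf r_N,\mathbf r_{N+1},\dots$ by*
$$\sum_{j=0}^N(-1)^j\kappa_{m,j}\,e_j\,\mathbf r_{N+m-j}=0\qquad(m\ge0).\tag{5}$$
*Then $T_M(x)^2=\det[V_0,\dots,V_{N-1}]$, where*
$$V_0=\mathbf r_0+\sum_{l\ge1}\frac{\mathbf r_l}{l!\,(\delta+1)_{l-1}},\qquad V_k=\sum_{l\ge0}\frac{\mathbf r_{k+l}}{l!\,(\delta+k)_l}\quad(k\ge1).$$
*These series are entire in $x$.*

For real sources the integrals are positive, so their squares determine them. Part (c) makes no assumption on multiplicities or rank, and it uses only the characteristic polynomial of $XX^t$. Together with (17) below, it also covers $SO(N)$ for every source.

Theorem 1 follows from an identity in infinitely many variables. Let $\mathcal A_\theta$ be the degree-preserving linear operator on symmetric functions defined by
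$$\mathcal A_\theta Z_\lambda=\frac{[\theta-\frac12]_\lambda}{[\theta]_\lambda}\,Z_\lambda .$$

**Theorem 2 (Cayley–Orr identities for symmetric functions).** *For $\varepsilon\in\{0,1\}$, the following identity holds in each degree over $\mathbb Q(a,b,c)$:*
$$F^{\mathbb R}(a,b;c+\varepsilon)\;F^{\mathbb R}\big(c-a+\tfrac12,\,c-b+\tfrac12;\,c+1\big)=\mathcal A_{c+1}\Big[D^{\,a+b-c-1/2}\,F^{\mathbb C}(2a,2b;2c+\varepsilon)\Big].\tag{6}$$
*Moreover, over $\mathbb Q(M)$,*
$$T_M^2=\mathcal A_{M/2}\,U_{M-1},\qquad T_{M-2}\,T_M=\mathcal A_{M/2}\,U_{M-2}.\tag{7}$$

In one variable, (6) is Orr's identity for $\varepsilon=0$ and Cayley's identity for $\varepsilon=1$ [Ba, Ch. X]. Taking $\varepsilon=1$ and $c=a+b-\frac12$ gives a Clausen formula in any number of variables:
$$F^{\mathbb R}\big(a,b;a+b+\tfrac12\big)^2=\mathcal A_{a+b+1/2}\,F^{\mathbb C}(2a,2b;2a+2b).$$
The first identity in (7) determines the non-oriented monotone Hurwitz series from the oriented one in all genera. It is an exact counterpart of the factor $\frac12$ in [Zu].

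With one more row in the determinant, the relation $c=a+b+\frac12$ can be dropped.

**Theorem 3 (the real Gauss function).** *Let $0=x_0<x_1<\dots<x_N<x_{N+1}=1$. Let $a,b,c\in\mathbb C$ satisfy $\operatorname{Re}c>N/2$ and $|\operatorname{Re}(c-a-b)|<\frac12$. For $0\le i,k\le N$ put*
$$\Theta_{ik}=\int_{x_i}^{x_{i+1}}\frac{z^{c-N/2-1+k}(1-z)^{a+b-c-1/2}}{\sqrt{|P(z)|}}\;{}_2F_1(2a-N+k,\,2b-N+k;\,2c-N+k;\,z)\,dz.$$
*Then*
$$F^{\mathbb R}(a,b;c;x_1,\dots,x_N)^2=K\prod_{i=1}^Nx_i^{(N+1)/2-c}(1-x_i)^{c-a-b}\ \det(\Theta_{ik})_{i,k=0}^N\tag{8}$$
*away from the poles of*
$$K=\frac{\cos\big(\pi(c-a-b)\big)\,\Gamma(a+\frac12)\Gamma(b+\frac12)\Gamma(c-a+\frac12)\Gamma(c-b+\frac12)}{\pi^{(N+3)/2}\,\Gamma(c+\frac12)\,\Gamma(c-\frac N2)}.$$

### 1.4. Method and credit

We superimpose two Jacobi orthogonal ensembles and integrate out every other point. Without a source, this is the device of Gunson [Gu] and Forrester–Rains [FR], and it produces a unitary ensemble. A factorization in the same spirit appears for Painlevé tau functions in [BS].

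The new step is to carry the source $\prod_i(1-x_iy)^{-1/2}$ through this integration, using a transformation of Dixon [Di]. The transformation reverses the exponents $-\frac12$. The source then cancels from the weight of the remaining points, and a unitary average is left.

## 2. Quoted results

**(Q1) Jacobi averages** [Kad, Kan]. Let $\alpha\in\{1,2\}$, $\rho,\sigma>0$, $n\ge m$ and $x\in[0,1)^m$. Let $y\in(0,1)^n$ have density proportional to $|\Delta(y)|^{2/\alpha}\prod_k y_k^{\rho-1}(1-y_k)^{\sigma-1}$. Then
$$\mathbb E\prod_{i,k}(1-x_iy_k)^{-1/\alpha}={}_2F_1^{(\alpha)}\Big(\frac n\alpha,\ \rho+\frac{n-1}\alpha;\ \rho+\sigma+\frac{2(n-1)}\alpha;\ x\Big).$$
This is the Cauchy identity combined with the Selberg–Jack integral.

**(Q2) Euler's formulas** [Mu, §7.4]. For $x\in[0,1)^N$, the function $F^{\mathbb R}(a,b;c;x)$ is holomorphic in the parameters when $\operatorname{Re}c>(N-1)/2$. It satisfies
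$$F^{\mathbb R}(a,b;c;x)=D(x)^{c-a-b}F^{\mathbb R}(c-a,c-b;c;x).$$
If $\operatorname{Re}a$ and $\operatorname{Re}(c-a)$ exceed $(N-1)/2$, it equals
$$\frac{\Gamma_N(c)}{\Gamma_N(a)\Gamma_N(c-a)}\int_{0<Y<I}\frac{(\det Y)^{a-\frac{N+1}2}\det(I-Y)^{c-a-\frac{N+1}2}}{\det(I-\operatorname{diag}(x)Y)^{b}}\,dY.$$
Here $Y$ is real symmetric and $\Gamma_N(a)=\pi^{N(N-1)/4}\prod_{i=0}^{N-1}\Gamma(a-i/2)$.

**(Q3) The Hermitian determinant formula** [GR]. In $m$ variables,
$${}_pF_q^{(1)}(\mathbf a;\mathbf c;z)=\frac{\det\big[z_i^k\,{}_pF_q(\mathbf a-m+1+k;\ \mathbf c-m+1+k;\ z_i)\big]_{1\le i\le m,\ 0\le k<m}}{\Delta(z)}.$$

**(Q4) Zonal integrals** [Ma, Ch. VII]. Write $S_\mu$ for the Schur function and $H_\mu$ for the hook product. Then $j^{(2)}_\lambda=H_{2\lambda}$ and $Z_\lambda(1^m)=2^{|\lambda|}[m/2]_\lambda$. For real symmetric $M\times M$ matrices $A,B$ and $\ell(\lambda)\le M$,
$$\int_{O(M)}Z_\lambda(AOBO^t)\,dO=\frac{Z_\lambda(A)Z_\lambda(B)}{Z_\lambda(1^M)}.$$
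For $\ell(\mu)\le N$, the integral $\int_{O(N)}S_\mu(XO)\,dO$ equals $Z_\lambda(XX^t)/Z_\lambda(1^N)$ if $\mu=2\lambda$. It vanishes if $\mu$ has an odd part.

**(Q5) The Dixon–Anderson law** [Di, An]. Fix nodes $\eta_0<\dots<\eta_m$ and weights $\beta_0,\dots,\beta_m>0$. Let $\omega$ be a Dirichlet$(\beta_0,\dots,\beta_m)$ vector, and define $z_1<\dots<z_m$ by
$$\prod_{l=1}^m(t-z_l)=\sum_{j=0}^m\omega_j\prod_{i\ne j}(t-\eta_i).\tag{9}$$
We write $z\sim\mathrm{DA}(\eta;\beta)$. This law is supported on $\prod_{l=1}^m(\eta_{l-1},\eta_l)$, with density
$$\frac{\Gamma(\sum_j\beta_j)}{\prod_j\Gamma(\beta_j)}\cdot\frac{\Delta(z)\prod_{l,j}|z_l-\eta_j|^{\beta_j-1}}{\prod_{i<j}(\eta_j-\eta_i)^{\beta_i+\beta_j-1}}.$$

## 3. Three classical lemmas

We include short proofs to fix the forms we need. The first lemma is a case of an integral formula of Okounkov and Olshanski [OO].

**Lemma 4.** *Let $0<x_1<\dots<x_N$ and $\theta>N/2$, and let $z\sim\mathrm{DA}(0,x;\ \theta-\frac N2,\frac12,\dots,\frac12)$. Then $\mathbb E\,h(z)=(\mathcal A_\theta h)(x)$ for every symmetric polynomial $h$ in $N$ variables.*

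*Proof.* It suffices to take $h=Z_\lambda$ with $\ell(\lambda)\le N$. By (9), $h(z)$ is a polynomial in $\omega$. Dirichlet moments are rational in the weights, so both sides are rational in $\theta$. We may therefore assume that $M=2\theta$ is an integer larger than $N$.

Let $A=\operatorname{diag}(x_1,\dots,x_N,0,\dots,0)$ have size $M$, and let $g$ be uniform on the unit sphere of $\mathbb R^M$. The vector $(\sum_{i>N}g_i^2,g_1^2,\dots,g_N^2)$ has the required Dirichlet law. By Cramer's rule, the compression of $A$ to $g^\perp$ has characteristic polynomial
$$\det(t-A)\;\langle g,(t-A)^{-1}g\rangle=t^{M-N-1}\prod_l(t-z_l).$$
Thus $Z_\lambda(z)=Z_\lambda(A(I-gg^t))$. By (Q4), its mean is
$$Z_\lambda(x)\,\frac{Z_\lambda(1^{M-1})}{Z_\lambda(1^M)}=(\mathcal A_{M/2}Z_\lambda)(x).\qquad\square$$

By termwise integration, the lemma also holds for symmetric functions $h$ that are holomorphic on a polydisc centred at $0$ of radius larger than $x_N$.

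The next lemma is Dixon's transformation [Di]. We prove it with double Dirichlet averages, as in [Ca].

**Lemma 5.** *Let $v\sim\mathrm{DA}(\xi;\gamma)$ and $z\sim\mathrm{DA}(\eta;\beta)$, possibly with different numbers of nodes. Suppose that $\sum_i\gamma_i=\sum_j\beta_j$ and that $\xi_i\eta_j<1$ for all $i,j$. Then*
$$\mathbb E\prod_{k,j}(1-v_k\eta_j)^{-\beta_j}=\prod_{i,j}(1-\xi_i\eta_j)^{\gamma_i-\beta_j}\ \ \mathbb E\prod_{i,l}(1-\xi_iz_l)^{-\gamma_i}.$$

*Proof.* Let $\theta$ be the common sum. Let $\omega,\omega'$ be independent Dirichlet vectors defining $v$ and $z$. By (9),
$$\prod_k(1-v_k\eta_j)=\prod_i(1-\xi_i\eta_j)\cdot\sum_i\frac{\omega_i}{1-\xi_i\eta_j}.$$
For $y_j>0$ one has $\prod_jy_j^{-\beta_j}=\mathbb E(\sum_j\omega'_jy_j)^{-\theta}$. To see this, write each factor as a gamma integral and integrate out the sum of the variables. Hence
$$\prod_{i,j}(1-\xi_i\eta_j)^{\beta_j}\ \mathbb E\prod_{k,j}(1-v_k\eta_j)^{-\beta_j}=\mathbb E\Big(\sum_{i,j}\frac{\omega_i\omega'_j}{1-\xi_i\eta_j}\Big)^{-\theta}.$$
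The right side is symmetric under exchanging $(\xi,\gamma)$ with $(\eta,\beta)$. $\square$

The third lemma is the superposition identity of [Gu, FR].

**Lemma 6.** *Let $y_1<\dots<y_L<1$ with $L\in\{2n,2n+1\}$. Put $u=(y_2,y_4,\dots,y_{2n})$ and $v=(y_1,y_3,\dots)$. Let $\varepsilon=0$ if $L=2n$, and let $\varepsilon\in\{0,1\}$ if $L=2n+1$. Then*
$$\sum_{Q\subset\{1,\dots,L\},\ |Q|=n}\Delta(y_Q)\Delta(y_{Q^c})\prod_{i\in Q}(1-y_i)^\varepsilon=2^n\Delta(u)\Delta(v)\prod_k(1-u_k)^\varepsilon .$$

*Proof.* First take $\varepsilon=0$. Consider the $L\times L$ matrix with rows $((-1)^iy_i^k)_i$ for $0\le k<n$ and rows $(y_i^k)_i$ for $0\le k<L-n$. Expand its determinant along the first $n$ rows. The factors $(-1)^i$ cancel the Laplace signs, so we obtain the left side up to a global sign.

Now add to each signed row the unsigned row with the same $k$. The first $n$ rows become $2y_i^k$ for even $i$ and $0$ for odd $i$. So the determinant is $\pm2^n\Delta(u)\Delta(v)$. Both sides of the claimed identity are positive, which settles the sign. This argument did not use $y_L<1$.

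For $\varepsilon=1$, apply the case just proved to the $2n+2$ points $y_1,\dots,y_{2n+1},1$. By complementation, the subsets containing the last point contribute exactly half of the sum. $\square$

## 4. Proof of Theorem 2

Fix $0<x_1<\dots<x_N<1$, an integer $n>N$, and $\rho,\sigma>0$. Put
$$a=\frac n2,\qquad b=\rho+\frac{n-1}2,\qquad c=\rho+\sigma+n-1,\qquad\text{so that}\quad c-a-b=\sigma-\tfrac12.\tag{10}$$
Define
$$f(y)=\prod_{i=1}^N(1-x_iy)^{-1/2},\qquad W(y)=y^{\rho-1}(1-y)^{\sigma-1}f(y).$$
We write $\doteq$ for equality up to a positive factor that depends only on $n,\rho,\sigma,\varepsilon$. All integrands below are nonnegative, so the order of integration may be changed freely.

**Step 1: superposition.** By (Q1), with integration over increasing tuples in $(0,1)$,
$$F^{\mathbb R}(a,b;c+\varepsilon;x)\doteq\int\Delta(y)\prod_{k=1}^n(1-y_k)^\varepsilon W(y_k)\,dy,$$
$$F^{\mathbb R}(a+\tfrac12,b+\tfrac12;c+1;x)\doteq\int\Delta(y)\prod_{k=1}^{n+1}W(y_k)\,dy.$$
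Let $\Phi(x)$ be the product of the two left sides. Merge the two tuples into one increasing tuple, and sum over the set $Q$ of positions occupied by the first. Lemma 6 gives
$$\Phi(x)\doteq\int_{0<v_1<u_1<\dots<u_n<v_{n+1}<1}\Delta(u)\Delta(v)\prod_{k=1}^n(1-u_k)^\varepsilon W(u_k)\prod_{k=1}^{n+1}W(v_k)\,du\,dv.\tag{11}$$

**Step 2: integrating out $v$.** For fixed $u$, (Q5) gives
$$\int\Delta(v)\prod_kW(v_k)\,dv\doteq\Delta(u)\prod_ku_k^\rho(1-u_k)^\sigma\ \ \mathbb E\prod_kf(v_k),$$
where $v\sim\mathrm{DA}(0,u,1;\ \rho,1,\dots,1,\sigma)$. These weights sum to $c+1$.

Take $z\sim\mathrm{DA}(0,x;\ c+1-\frac N2,\frac12,\dots,\frac12)$. Its weights have the same sum, and its law does not depend on $u$. In Lemma 5 the nodes at $0$ contribute factors equal to $1$. Therefore
$$\mathbb E\prod_kf(v_k)=D(x)^{\sigma-1/2}\prod_kf(u_k)^{-1}\ \ \mathbb E\Big[D(z)^{-\sigma}\prod_{k,l}(1-u_kz_l)^{-1}\Big].$$
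The factors $f(u_k)^{-1}$ cancel the factors $f(u_k)$ in (11). We obtain
$$\Phi(x)\doteq D(x)^{\sigma-1/2}\,\mathbb E\Big[D(z)^{-\sigma}\int\Delta(u)^2\prod_ku_k^{2\rho-1}(1-u_k)^{2\sigma+\varepsilon-1}\prod_{k,l}(1-u_kz_l)^{-1}\,du\Big].$$

**Step 3: the unitary average.** Apply (Q1) with $\alpha=1$ and parameters $(2\rho,2\sigma+\varepsilon)$. This gives
$$\Phi(x)=D(x)^{c-a-b}\ \mathbb E\Big[D(z)^{a+b-c-1/2}F^{\mathbb C}(2a,2b;2c+\varepsilon;z)\Big].\tag{12}$$
The proportionality constant is $1$ because both sides tend to $1$ as $x\to0$.

By Lemma 4, the expectation in (12) is the right side of (6). By (Q2),
$$F^{\mathbb R}(a+\tfrac12,b+\tfrac12;c+1;x)=D(x)^{c-a-b}F^{\mathbb R}(c-a+\tfrac12,c-b+\tfrac12;c+1;x).$$
So (6) holds on an open set of $x\in\mathbb R^N$ for the parameters (10). Both sides are convergent power series, so it holds degree by degree.

**Step 4: generic parameters.** Fix a degree $g$ and take $N\ge g$. Restriction to $N$ variables is then injective in degree $g$. Each coefficient of the difference of the two sides of (6) is a rational function of $(a,b,c)$.

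This function vanishes at all points (10) with $n>N$ an integer and $\rho,\sigma>0$. These points are Zariski dense, since (10) is an invertible affine change of variables. This proves (6).

**Step 5: confluence.** In (6) put $b=a$, multiply the component of degree $g$ by $(4a^2)^{-g}$, and let $a\to\infty$. The degree-$g$ component of $D^{2a-c-1/2}$ has degree at most $g$ in $a$, so this factor tends to $1$. The limit is
$${}_0F_1^{(2)}(c+\varepsilon;x/4)\ {}_0F_1^{(2)}(c+1;x/4)=\mathcal A_{c+1}\,{}_0F_1^{(1)}(2c+\varepsilon;x).$$
Setting $c+1=M/2$ gives (7). $\square$

## 5. Proof of Theorem 1

### Part (b)

Let $\delta=M-N>0$, and put $x_0=0$. For a continuous function $\phi$, define the vector
$$\mu(\phi)=\Big(\int_{x_{i-1}}^{x_i}\phi(z)\,z^{\delta/2-1}|P(z)|^{-1/2}\,dz\Big)_{1\le i\le N}.$$
Let $z\sim\mathrm{DA}(0,x;\ \frac\delta2,\frac12,\dots,\frac12)$. Its support is a product of intervals. So (Q5) and multilinearity give, for any continuous $\phi_0,\dots,\phi_{N-1}$,
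$$\mathbb E\,\frac{\det[\phi_k(z_i)]}{\Delta(z)}=\frac{\det[\mu(\phi_0),\dots,\mu(\phi_{N-1})]}{G_\delta},\tag{13}$$
where
$$G_\delta=\det[\mu(1),\mu(z),\dots,\mu(z^{N-1})]=\frac{\pi^{N/2}\,\Gamma(\delta/2)}{\Gamma(M/2)}\,q^{\delta-1}.\tag{14}$$

Restrict the first identity in (7) to $N$ variables. No denominator then vanishes for $M>N$, and $T_M$ and $U_{M-1}$ are entire. Lemma 4 gives $T_M(x)^2=\mathbb E\,U_{M-1}(z)$. By (Q3) and (13),
$$T_M(x)^2=\frac{\det[\mu(\phi_0),\dots,\mu(\phi_{N-1})]}{G_\delta},\qquad \phi_k(z)=\sum_{l\ge0}\frac{z^{k+l}}{l!\,(\delta+k)_l}.\tag{15}$$
We have $\phi_k(w^2)=\Gamma(\delta+k)\,w^{k+1-\delta}I_{k+\delta-1}(2w)$. The substitution $z=w^2$ therefore gives $\mu(\phi_k)=2\Gamma(\delta+k)\,\Omega_k^{(\delta)}$. This proves (4).

### Part (c)

For $M\ge N$ we have $0<\kappa_{m,j}\le\kappa_{m,0}$. Induction in (5) gives $\|\mathbf r_l\|\le(1+\sum_{j\ge1}|e_j|)^l$. So the $V_k$ are entire in $x$ and continuous in $M\ge N$. The same holds for $T_M$, because $[M/2]_\lambda\ge[N/2]_\lambda>0$ when $\ell(\lambda)\le N$. It is therefore enough to treat $M>N$ and $0<x_1<\dots<x_N$.

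For $m\ge0$, the function $2z^{\delta/2+m}|P(z)|^{1/2}$ vanishes at $x_0,\dots,x_N$. On each interval $(x_{i-1},x_i)$ its derivative is
$$\pm\,z^{\delta/2-1}|P(z)|^{-1/2}\;z^m\big((\delta+2m)P(z)+zP'(z)\big).$$
Integrating gives
$$\sum_{j=0}^N(-1)^j(M+2m-j)\,e_j\,\mu(z^{N+m-j})=0.$$
The vector $\mu(1)$ occurs only for $(m,j)=(0,N)$, where $M+2m-j=\delta$. Hence the sequence $\delta\mu(1),\mu(z),\mu(z^2),\dots$ satisfies (5).

Let $\mathsf L$ be the matrix whose columns are the first $N$ terms of this sequence. Then its term of index $l$ is $\mathsf L\mathbf r_l$ for every $l\ge0$, and $\det\mathsf L=\delta G_\delta$. Write
$$\delta\phi_0=\delta+\psi_\delta,\qquad\psi_\delta(z)=\sum_{l\ge1}\frac{z^l}{l!\,(\delta+1)_{l-1}}.\tag{16}$$
It follows that $\mu(\delta\phi_0)=\mathsf LV_0$, and that $\mu(\phi_k)=\mathsf LV_k$ for $k\ge1$. Substituting into (15) proves (c).

### Part (a): the group O(N)

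In (15), multiply the first column and the denominator by $\delta$, and let $\delta\downarrow0$.

For $g$ continuous near $0$ and small $t>0$, we have $\delta\int_0^t z^{\delta/2-1}g(z)\,dz\to2g(0)$. Since $|P(0)|^{-1/2}=1/q$, this gives $\delta\mu(1)\to(2/q)\,\mathbf r_0$.

The functions $\psi_\delta$ and $\phi_k$ for $k\ge1$ are $O(z)$, uniformly in $\delta$. Also $\psi_0(w^2)=wI_1(2w)$. By dominated convergence and (14),
$$\mu(\psi_\delta)\to2\Omega_0,\qquad\mu(\phi_k)\to2(k-1)!\,\Omega_k\quad(k\ge1),\qquad\delta G_\delta\to\frac{2\pi^{N/2}}{\Gamma(N/2)\,q}.$$
With (16), these limits give (2).

### Part (a): the group SO(N)

We have $\mathcal Z_{SO(N)}(X)=T_N(x)+Y$, where $Y=\int_{O(N)}\det O\;e^{\operatorname{tr}(XO)}\,dO$. We first compute $Y$ for invertible $X$.

Expand $e^{\operatorname{tr}(XO)}=\sum_\nu S_\nu(XO)/H_\nu$, padding each $\nu$ with zeros to $N$ parts. Since
$$\det O\cdot S_\nu(XO)=S_{\nu+1^N}(XO)/\det X,$$
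(Q4) shows that only the partitions $\nu=2\lambda+1^N$ contribute. For these, $\det O\cdot S_\nu(XO)=\det X\cdot S_{2\lambda}(XO)$. Moreover
$$\frac{H_{2\lambda+1^N}}{H_{2\lambda}}=\prod_{i=1}^N(2\lambda_i+N-i+1)=N!\,\frac{[N/2+1]_\lambda}{[N/2]_\lambda}.$$
Applying (Q4) again gives $Y=\frac{\det X}{N!}T_{N+2}(x)$. By continuity, for every $X$,
$$\mathcal Z_{SO(N)}(X)=T_N(XX^t)+\frac{\det X}{N!}\,T_{N+2}(XX^t).\tag{17}$$

It remains to compute $Y^2$ and $T_NY$. Formula (4) with $\delta=2$ reads
$$T_{N+2}^2=\frac{N!^2\,C_N}{q}\det[\Omega^{(2)}_0,\dots,\Omega^{(2)}_{N-1}].$$
The Bessel recurrence $I_{k+1}(2w)=I_{k-1}(2w)-(k/w)I_k(2w)$ gives $\Omega_0^{(2)}=\Omega_0$ and $\Omega^{(2)}_k=\Omega_k-k\,\Omega^{(2)}_{k-1}$. This change of columns is unitriangular, so
$$Y^2=C_N\det[q\,\Omega_0,\Omega_1,\dots,\Omega_{N-1}].\tag{18}$$

Next take $M=N+2$ in the second identity of (7), restricted to $N$ variables. Lemma 4 gives $T_NT_{N+2}=\mathbb E\,U_N(z)$, with $\delta=2$ in the law of $z$.

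In (Q3) for $U_N$, the $k$-th function is $z^k\,{}_0F_1(k+1;z)=k!\,w^kI_k(2w)$, where $z=w^2$. Its image under $\mu$ is $2\,k!\,\Omega_{k+1}$. By (13) and (14),
$$T_NT_{N+2}=\frac{N!\,C_N}{q}\det[\Omega_1,\dots,\Omega_N].$$
Hence
$$T_NY=(-1)^{N-1}\operatorname{sgn}(\det X)\,C_N\det[\Omega_N,\Omega_1,\dots,\Omega_{N-1}].\tag{19}$$
Adding (2), (18) and twice (19) gives (3). $\square$

## 6. Proof of Theorem 3

**Step 1: integer $n$.** Keep the notation of Section 4, with $n>N$ and now $0<\sigma<1$. By (Q1) and Lemma 6 with $L=2n$,
$$F^{\mathbb R}(a,b;c;x)^2\doteq\int_{0<v_1<u_1<\dots<v_n<u_n<1}\Delta(u)\Delta(v)\prod_kW(u_k)W(v_k)\,du\,dv.$$
For fixed $u$, (Q5) gives
$$\int\Delta(v)\prod_kW(v_k)\,dv\doteq\Delta(u)\prod_ku_k^\rho\ \ \mathbb E\prod_k(1-v_k)^{\sigma-1}f(v_k),$$
where $v\sim\mathrm{DA}(0,u;\ \rho,1,\dots,1)$. Take
$$z=(z_1,\dots,z_{N+1})\sim\mathrm{DA}\big(0,x,1;\ c-\tfrac N2,\tfrac12,\dots,\tfrac12,1-\sigma\big).$$
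Both families of weights sum to $\rho+n=a+b+\frac12$. Lemma 5 gives
$$\mathbb E\prod_k(1-v_k)^{\sigma-1}f(v_k)=\prod_k\frac{(1-u_k)^\sigma}{f(u_k)}\ \ \mathbb E\prod_{k,l}(1-u_kz_l)^{-1}.$$
The source cancels again, leaving the weight $\Delta(u)^2\prod_k u_k^{2\rho-1}(1-u_k)^{2\sigma-1}$. By (Q1),
$$F^{\mathbb R}(a,b;c;x)^2=K_0\ \mathbb E\,F^{\mathbb C}(2a,2b;2c;z),\tag{20}$$
where $K_0$ depends only on $n,\rho,\sigma$. In particular it does not depend on $N$.

The same computation applies when $N=0$. Then $z$ has the law Beta$(c,1-\sigma)$ and the left side of (20) is $1$. Watson's summation theorem [Ba, §3.3] gives
$$K_0^{-1}={}_3F_2\big(2a,2b,c;\ 2c,a+b+\tfrac12;\ 1\big)=\frac{\sqrt\pi\,\Gamma(c+\frac12)\Gamma(a+b+\frac12)\Gamma(\sigma)}{\Gamma(a+\frac12)\Gamma(b+\frac12)\Gamma(c-a+\frac12)\Gamma(c-b+\frac12)}.$$

Apply (Q3) with $m=N+1$, and then (Q5). The expectation in (20) becomes
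$$\frac{\Gamma(a+b+\frac12)}{\pi^{N/2}\,\Gamma(c-\frac N2)\,\Gamma(1-\sigma)}\prod_{i=1}^Nx_i^{(N+1)/2-c}(1-x_i)^{c-a-b}\ \det(\Theta_{ik}).$$
Since $\Gamma(\sigma)\Gamma(1-\sigma)=\pi/\cos(\pi(c-a-b))$, this proves (8) at the points (10).

**Step 2: complex $n$.** Fix $x$, $\rho>0$ and $\frac12<\sigma<1$. Regard (10) as defining $a,b,c$ for complex $n$.

Call a function of $n$ *tame* if, on some right half-plane, it is holomorphic and $O(|n|^Ae^{A\operatorname{Re}n})$ for some $A$. Tame functions form a ring.

A tame function that vanishes at all large integers is zero. Indeed, it becomes bounded after division by $n^Ae^{An}$, and the integers violate the Blaschke condition for the half-plane. So it suffices to show that both sides of (8) are tame.

*Gamma factors.* For fixed real $g_0,g_1,g_2$ and $\zeta\in\{n,n/2\}$, the quotient
$$\frac{\Gamma(2\zeta+g_0)}{\Gamma(\zeta+g_1)\Gamma(\zeta+g_2)}$$
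and its reciprocal are tame. This follows from the duplication formula and $\Gamma(\zeta+g)/\Gamma(\zeta)\sim\zeta^g$. Hence $K$ is tame, and so is the gamma quotient in (Q2). The powers of $x_i$ and $1-x_i$ in (8) are clearly tame.

*The left side.* For large $\operatorname{Re}n$, the integrand in (Q2) has modulus at most $(1-x_N)^{-N\operatorname{Re}b}$. The domain of integration is bounded. So $F^{\mathbb R}(a,b;c;x)$ is tame.

*The entries.* Let $(a_k,b_k,c_k)=(2a-N+k,\,2b-N+k,\,2c-N+k)$. Then $c_k-a_k-b_k=2\sigma-1+N-k$ is real and at least $2\sigma-1>0$. Euler's integral is
$${}_2F_1(a_k,b_k;c_k;z)=\frac{\Gamma(c_k)}{\Gamma(a_k)\Gamma(c_k-a_k)}\int_0^1y^{a_k-1}(1-y)^{c_k-a_k-1}(1-zy)^{-b_k}\,dy.$$
For $z\in[0,1]$ we have $1-zy\ge1-y$. For large $\operatorname{Re}n$, the integrand therefore has modulus at most $(1-y)^{2\sigma-2}$, which is integrable. So this ${}_2F_1$ is tame, uniformly in $z$.

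The rest of the integrand of $\Theta_{ik}$ is bounded by the integrable function $(1-z)^{-\sigma}|P(z)|^{-1/2}$. Thus every $\Theta_{ik}$ is tame.

All these bounds hold on the half-plane $\operatorname{Re}n\ge2N+4$, whatever the values of $\rho$ and $\sigma$. Hence (8) holds on a nonempty open set of $(a,b,c)\in\mathbb R^3$.

**Step 3: the full domain.** The domain
$$\mathcal D=\{\operatorname{Re}c>N/2,\ |\operatorname{Re}(c-a-b)|<\tfrac12\}$$
is convex. On it, the coefficient of $z^l$ in ${}_2F_1(a_k,b_k;c_k;z)$ is $O(l^{-2\operatorname{Re}(c-a-b)-1})$, locally uniformly in the parameters.

For every $\epsilon'>0$, the integrand of $\Theta_{ik}$ is therefore $O\big((1-z)^{-1/2-|\operatorname{Re}(c-a-b)|-\epsilon'}\big)$ near $z=1$. Near $z=0$ it is $O(z^{\operatorname{Re}c-N/2-1})$. So the entries are holomorphic on $\mathcal D$.

Both sides of (8) are thus meromorphic on $\mathcal D$, and they agree on an open subset of its real points. They agree throughout $\mathcal D$. $\square$

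## 7. Checks and scope

**The case $N=1$.** Here $C_1=1$, $s_1\Omega_0=\sinh^2s_1$ and $\Omega_1=\frac12\sinh2s_1$. Formulas (2) and (3) give $\cosh^2X$ and $e^{2X}$, as they should. Formula (4) becomes Neumann's integral
$$I_\nu(s)^2=\frac2\pi\int_0^{\pi/2}I_{2\nu}(2s\cos\vartheta)\,d\vartheta.$$

**The case $N=2$.** The averages of $e^{\operatorname{tr}(XO)}$ over the two components of $O(2)$ are $I_0(s_2\pm s_1)$. Subtracting (18) from (2) gives
$$I_0(s_2+s_1)\,I_0(s_2-s_1)=\frac2\pi\int_{s_1}^{s_2}\frac{w\,I_0(2w)\,dw}{\sqrt{(w^2-s_1^2)(s_2^2-w^2)}},$$
which is the classical product formula for $I_0$.

**Degree two.** By direct expansion, both $T_M^2$ and $\mathcal A_{M/2}U_{M-1}$ begin
$$1+\frac{Z_{(1)}}M+\frac{(M+1)\,Z_{(2)}}{6M^2(M+2)}+\frac{(2M-1)\,Z_{(1,1)}}{6M^2(M-1)}+\cdots.$$

**Scope.** Our formulas give the integral as the positive square root of a determinant. When all multiplicities are even, the Pfaffian of [BCD] remains the more compact expression. We make no claim about the real Harish-Chandra–Itzykson–Zuber integral with two generic symmetric matrices.
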